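\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Solid hulls and cores]{An elementary determination of solid hulls
and cores of weighted $H^\infty$-spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the description, due to Bonet, Lusky
and Taskinen, of the solid hull and core of $H_v^\infty$ for the weights
$w(r)\exp(-a/(1-r)^b)$ on the disc and, more generally, for all weights with
condition $(b)$ on the disc or the plane. The theorem of Kislyakov behind the
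description of the hull is not quoted: the form that is needed follows from one
finite-dimensional extremal problem. The same argument determines the solid
hull for an arbitrary radial weight.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Bonet, Lusky and Taskinen \cite[Theorem 3.1]{BLT} computed the solid hull and
the solid core of the space $H_v^\infty$ for the weights
\begin{equation}\label{weight}
v(r)=w(r)\exp\Big(-\frac{a}{(1-r)^b}\Big),\qquad a,b>0,
\end{equation}
on the unit disc. In Theorem \ref{main} we give a simpler proof of this result,
with one hypothesis on $w$ removed. The formula for the block endpoints printed
in \cite{BLT} has a misprint when $b\neq1$; we prove the corrected statement,
see Remark \ref{misprint}. On the way we prove, in Theorem \ref{general}, the
general descriptions of the hull and the core under condition $(b)$
\cite[Theorems 2.3 and 2.4]{BLT}. Corollary \ref{all} describes the hull
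without any such condition.

We fix the notation. Let $R=1$ or $R=\infty$. By a \emph{weight} we mean a
continuous function $v:[0,R[\,\to\,]0,\infty[$ such that $r^mv(r)\to0$ as
$r\to R$ for all $m\ge0$; the customary monotonicity of $v$ will not be used.
Write $M(f,r)=\max_{|z|=r}|f(z)|$. The space $H_v^\infty$ consists of the
analytic functions on $\{|z|<R\}$ with
\[
\|f\|_v=\sup_{0\le r<R}v(r)M(f,r)<\infty .
\]
It contains the polynomials, and we regard it as a space of sequences of Taylor
coefficients. Its \emph{solid hull} $S(H_v^\infty)$ is the set of sequences
$(b_m)_{m=0}^\infty$ such that $|b_m|\le|a_m|$ for all $m$, for some
$\sum a_mz^m\in H_v^\infty$. Its \emph{solid core} $s(H_v^\infty)$ is the set of
sequences such that $\sum\lambda_mb_mz^m\in H_v^\infty$ whenever
$|\lambda_m|\le1$ for all $m$.

For doubling weights on the disc both sets were found by Bennett, Stegenga and
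Timoney \cite{BST}. Bonet and Taskinen obtained the hull under condition $(b)$
in \cite{BT1}, \cite{BT2} and made it explicit for \eqref{weight} with
$w\equiv1$, $b\le2$. Schindl \cite{Sch} studied condition $(b)$ in terms of
weight sequences. The proof in \cite{BLT} has three ingredients: Lusky's
decomposition of $H_v^\infty$ by de la Vall\'ee Poussin operators \cite{L};
Kislyakov's theorem \cite{K}, an analytic version of the theorem of de Leeuw,
Kahane and Katznelson \cite{LKK}; and a long verification of condition $(b)$,
separately for $b\ge1$ and $b<1$. We replace the first by a geometric series,
the second by the first and second variations of a function of matrices, and
the third by the limits of two integrals. No result from these papers is used
in our proofs.

The choice of blocks and the use of the maximum principle on each block come
from \cite{L} and \cite{BT1}, and the radii in Theorem \ref{main} from
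\cite{BLT}. The idea of obtaining large coefficients from a maximizer is
Nazarov's \cite{N}, following Bang \cite{B}. Lust-Piquard \cite{LP} adapted it
to matrices, and Ortega-Moreno \cite{O} used a related second-order argument
for the complex plank problem. The logarithm of the determinant is the standard
barrier of convex optimization. I have not found its application to
Kislyakov's theorem, or Corollary \ref{all}, in the literature.

\section{Solid hull and core under condition $(b)$.}

Let $0<m_1<m_2<\ldots$ tend to infinity, and let $r_n\in\,]0,R[$ be a global
maximum point of $r^{m_n}v(r)$. Put
\[
I_n=\{m\in\mathbb N: m_n<m\le m_{n+1}\},\qquad
g_n(r)=\frac{r^{m_n}v(r)}{r_n^{m_n}v(r_n)}\le1 .
\]

\begin{definition}
We say that \emph{condition $(b)$} holds for these data if, for some $K$ and
all $n$,
\begin{equation}\label{b}
\frac1K\le g_n(r_{n+1})\le\frac12,\qquad
\frac1K\le g_{n+1}(r_n)\le\frac12 .
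\end{equation}
\end{definition}

This is the condition of \cite{BLT}, except that a constant smaller than $1/2$
is required there.

\begin{theorem}\label{general}
If condition $(b)$ holds, then
\begin{align*}
S(H_v^\infty)&=\Big\{(b_m):\ \sup_n\, v(r_n)
 \Big(\sum_{m\in I_n}|b_m|^2r_n^{2m}\Big)^{1/2}<\infty\Big\},\\
s(H_v^\infty)&=\Big\{(b_m):\ \sup_n\, v(r_n)
 \sum_{m\in I_n}|b_m|r_n^{m}<\infty\Big\}.
\end{align*}
\end{theorem}

The proof uses two lemmas. Under condition $(b)$ the first applies with
$s_n=r_n$.

\begin{lemma}\label{glue}
Suppose that there are radii $s_n\in\,]0,R[$ such that, for all $n$,
\[
g_n(r_{n+1}),\ g_{n+1}(r_n)\le\frac12
\qquad\text{and}\qquad
g_n(s_n),\ g_{n+1}(s_n)\ge\frac1K .
\]
If $P_n$ are polynomials with exponents in $I_n$ and
$v(s_n)M(P_n,s_n)\le C$, then $\sum_nP_n$ converges locally uniformly and
$\|\sum_nP_n\|_v\le8KC$.
\end{lemma}

\begin{proof}
The quotient $g_{n+1}/g_n$ is a positive multiple of $r^{m_{n+1}-m_n}$, hence
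increasing. It is therefore at most $1/2$ for $r\le r_n$ and at least $2$ for
$r\ge r_{n+1}$. Fix $r\in\,]0,R[$ and let $k$ be the first index with
$r\le r_k$. (It exists, since otherwise $g_n(r)$ would at least double at every
step.) The $r_n$ increase, so the numbers $g_n(r)\le 1$ at least halve at each
step upwards from $n=k$ and at each step downwards from $n=k-1$. Thus
$\sum_ng_n(r)\le4$.

The maximum principle, applied to $P_n(z)/z^{\min I_n}$ inside the circle
$|z|=s_n$ and to $P_n(z)/z^{\max I_n}$ outside it, gives
\[
M(P_n,r)\le M(P_n,s_n)\max_{j=n,n+1}(r/s_n)^{m_j}.
\]
Since $v(r)(r/s_n)^{m_j}=v(s_n)g_j(r)/g_j(s_n)$, we obtain
\[
\sum_nv(r)M(P_n,r)\le KC\sum_n\big(g_n(r)+g_{n+1}(r)\big)\le8KC .\qedhere
\]
\end{proof}

Apart from the value of the constant, the second lemma is the consequence of
Kislyakov's theorem that \cite{BT1} quotes from \cite{BST}.

\begin{lemma}\label{dom}
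Let $I$ be a finite set of consecutive non-negative integers and let
$c_m\ge0$, $m\in I$. There is a polynomial $P(z)=\sum_{m\in I}a_mz^m$ with
$|a_m|\ge c_m$ for all $m\in I$ and $M(P,1)\le54(\sum c_m^2)^{1/2}$.
\end{lemma}

\begin{proof}
We may assume that $I=\{0,\ldots,N-1\}$ and $\sum c_m^2=1$.

\smallskip
$a)$ \emph{Polynomials from matrices.}
Let $\mathcal A$ be the algebra of block diagonal matrices $T=T'\oplus T''$,
where $T'$ and $T''$ are complex lower triangular $N\times N$ matrices. For
$2N\times2N$ matrices $X$, let $\|X\|$ be the operator norm,
$\tau(X)=\tr X/(N+1)$ and $\|X\|_2=\tau(X^*X)^{1/2}$. Note that
$\|\Id\|_2\le\sqrt2$.

Let $Z$ be the $N\times N$ matrix with ones just below the diagonal and zeros
elsewhere. The matrices $E_m=Z^m\oplus Z^{N-1-m}\in\mathcal A$, $m\in I$, have
operator norm $1$. Each has $N+1$ entries equal to one, and their supports are
disjoint, so they are orthonormal with respect to $\|\cdot\|_2$. For
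$T\in\mathcal A$ put $\widehat T(m)=\tau(E_m^*T)$. If $|z|=1$, then
\[
(N+1)\sum_{m\in I}\widehat T(m)z^m
=\sum_{j,k}T'_{jk}z^{j-k}+z^{N-1}\sum_{j,k}T''_{jk}z^{k-j}.
\]
Each double sum is the quadratic form of $T'$ or $T''$ at a vector of length
$\sqrt N$. Hence $|\sum\widehat T(m)z^m|\le2\|T\|$, and it suffices to find
$T\in\mathcal A$ with $\|T\|<1$ and $27|\widehat T(m)|\ge c_m$ for all $m$.

\smallskip
$b)$ \emph{The extremal problem.}
On $\{T\in\mathcal A:\|T\|<1\}$ consider
\[
J(T)=\sum_{m\in I}c_m|\widehat T(m)|+L(T),\qquad
L(T)=\frac{\log\det(\Id-T^*T)}{N+1}.
\]
This function is continuous and tends to $-\infty$ as $\|T\|\to1$. Fix a
maximum point $T$ and put $W=(\Id-T^*T)^{-1}\ge\Id$. For $E\in\mathcal A$ and
small real $t$ we have
\[
\Id-(T+tE)^*(T+tE)=W^{-1}\big(\Id-W(tH+t^2E^*E)\big),
\]
where $H=T^*E+E^*T$. The expansion
$\log\det(\Id-X)=-\tr X-\frac12\tr X^2+O(\|X\|^3)$ yields
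\begin{equation}\label{taylor}
\begin{split}
L(T+tE)-L(T)={}&-t\,\tau(WH)\\
&-t^2\Big(\tau(WE^*E)+\tfrac12\tau\big((WH)^2\big)\Big)+O(|t|^3).
\end{split}
\end{equation}

\smallskip
$c)$ \emph{The first variation bounds $W$.}
The matrix $U=W-\Id=WT^*T=T^*TW$ is Hermitian and block diagonal. Let
$Q\in\mathcal A$ be the diagonal of $U$ plus twice its part below the diagonal.
Then $Q+Q^*=2U$ and $\|Q\|_2\le\sqrt2\|U\|_2$. For $E=TQ$ we get
$\tau(WH)=\tau(U(Q+Q^*))=2\|U\|_2^2$. Letting $t\uparrow0$ in
$J(T+tE)\le J(T)$ and using the Cauchy--Schwarz and Bessel inequalities, we
find
\[
2\|U\|_2^2\le\sum_{m\in I}c_m|\widehat E(m)|\le\|TQ\|_2\le\sqrt2\,\|U\|_2 .
\]
Thus $\|U\|_2\le1/\sqrt2$ and $\|W\|_2^2\le(\sqrt2+1/\sqrt2)^2=9/2$.

\smallskip
$d)$ \emph{The second variation bounds the coefficients.}
Fix $m$, write $p=|\widehat T(m)|$, and take $E=\omega E_m$, where $|\omega|=1$
and $\operatorname{Re}(\overline\omega\,\widehat T(m))=0$. Passing from $T$ to
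$T+tE$ changes only the $m$th coefficient, whose modulus becomes
$\sqrt{p^2+t^2}$. Since $\|E\|=1$, $\|H\|\le2$ and $W\ge\Id$,
\[
\tau(WE^*E)+\tfrac12\tau\big((WH)^2\big)
\le\tau(W)+\tfrac12\|WH\|_2^2\le3\|W\|_2^2\le\tfrac{27}2 .
\]
Averaging the two inequalities $J(T\pm tE)\le J(T)$ removes the linear term of
\eqref{taylor} and gives
\[
\frac{c_m\,t^2}{\sqrt{p^2+t^2}+p}=c_m\big(\sqrt{p^2+t^2}-p\big)
\le\tfrac{27}2\,t^2+O(|t|^3).
\]
Letting $t\to0$ we obtain $c_m\le27p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $|b_m|\le|a_m|$ and $f=\sum a_mz^m\in H_v^\infty$, Parseval's formula gives
\begin{equation}\label{parseval}
v(r)\Big(\sum_{m=0}^\infty|b_m|^2r^{2m}\Big)^{1/2}\le\|f\|_v,
\qquad 0\le r<R.
\end{equation}
If $(b_m)\in s(H_v^\infty)$, then $\sum|b_m|z^m\in H_v^\infty$, so
$v(r)\sum|b_m|r^m$ is bounded. Taking $r=r_n$ proves both inclusions
``$\subset$''.

For the converse inclusions we may disregard the finitely many indices
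$m\le m_1$. For the hull, Lemma \ref{dom} with $c_m=|b_m|r_n^m$ gives, after a
dilation, polynomials $P_n=\sum_{m\in I_n}a_mz^m$ with $|a_m|\ge|b_m|$ and
\[
M(P_n,r_n)\le54\Big(\sum_{m\in I_n}|b_m|^2r_n^{2m}\Big)^{1/2}.
\]
For the core, given $|\lambda_m|\le1$, take
$P_n=\sum_{m\in I_n}\lambda_mb_mz^m$, so that
$M(P_n,r_n)\le\sum_{m\in I_n}|b_m|r_n^m$. In both cases $v(r_n)M(P_n,r_n)$ is
bounded, and $\sum P_n\in H_v^\infty$ by Lemma \ref{glue}.
\end{proof}

\section{The weights $w(r)\exp(-a/(1-r)^b)$.}

Let $R=1$ and let $v$ be given by \eqref{weight}, where
$w:[0,1[\,\to\,]0,\infty[$ is differentiable. For large $n$ put
\begin{equation}\label{mn}
\begin{split}
r_n&=1-\Big(\frac a{bn^2}\Big)^{1/b},\\
m_n&=b^2\Big(\frac ba\Big)^{1/b}n^{2+2/b}-b^2n^2-r_n\frac{w'(r_n)}{w(r_n)} .
\end{split}
\end{equation}

\begin{theorem}\label{main}
Suppose that $w'/w$ is decreasing and that $(1-r)^\alpha w'(r)/w(r)$ is bounded
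on $[0,1[$ for some $\alpha<1+b/2$. Then $S(H_v^\infty)$ is the set of sequences
$(b_m)$ with
\[
\sup_n\,w(r_n)e^{-bn^2}
\Big(\sum_{m_n<m\le m_{n+1}}|b_m|^2r_n^{2m}\Big)^{1/2}<\infty,
\]
and $s(H_v^\infty)$ is the set of sequences $(b_m)$ with
\[
\sup_n\,w(r_n)e^{-bn^2}\sum_{m_n<m\le m_{n+1}}|b_m|r_n^{m}<\infty .
\]
\end{theorem}

The suprema are taken over all sufficiently large $n$; the starting index does
not matter. The two-sided bound for $w(r_n)/w(r_{n+1})$ assumed in \cite{BLT}
is not needed.

\begin{proof}
As $\log w$ is concave, $w$ is bounded above, and so $v$ is a weight. Since
$v(r_n)=w(r_n)e^{-bn^2}$, it suffices by Theorem \ref{general} to verify
condition $(b)$ for large $n$. Put
\[
\psi(r)=-\frac{rv'(r)}{v(r)},\qquad
\delta(x)=\Big(\frac a{bx^2}\Big)^{1/b},\qquad \rho(x)=1-\delta(x).
\]
For large real $x$,
\[
\psi(\rho(x))=\frac{b^2x^2}{\delta(x)}-b^2x^2
-\rho(x)\frac{w'(\rho(x))}{w(\rho(x))},
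\]
so $r_n=\rho(n)$ and $m_n=\psi(r_n)$. The first term on the right has
derivative $2b(b+1)x/\delta(x)$, and the second has derivative
$o(x/\delta(x))$. The third term is itself
$O(\delta(x)^{-\alpha})=o(x/\delta(x))$, because $2(\alpha-1)/b<1$. Also
$\rho'(x)=2\delta(x)/(bx)$. Hence, uniformly for $0\le s\le1$,
\begin{equation}\label{asymp}
\begin{split}
\psi(\rho(n+s))-m_n&=\big(2b(b+1)s+o(1)\big)\frac n{\delta(n)},\\
\frac{\rho'(n+s)}{\rho(n+s)}&=\Big(\frac2b+o(1)\Big)\frac{\delta(n)}n .
\end{split}
\end{equation}
In particular $m_n$ is eventually positive and increases to infinity. The
function
\[
\frac d{dr}\log\big(r^{m_n}v(r)\big)=\frac{m_n-\psi(r)}r
=\frac{m_n}r-\frac{ab}{(1-r)^{b+1}}+\frac{w'(r)}{w(r)}
\]
is then decreasing and vanishes at $r_n$, so $r_n$ is a global maximum point.
Integrating it, substituting $r=\rho(n+s)$ and using \eqref{asymp}, we get
\begin{align*}
-\log g_n(r_{n+1})&=\int_{r_n}^{r_{n+1}}\big(\psi(r)-m_n\big)\frac{dr}r
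\ \longrightarrow\ 4(b+1)\int_0^1s\,ds,\\
-\log g_{n+1}(r_n)&=\int_{r_n}^{r_{n+1}}\big(m_{n+1}-\psi(r)\big)\frac{dr}r
\ \longrightarrow\ 4(b+1)\int_0^1(1-s)\,ds .
\end{align*}
Both limits equal $2(b+1)>\log2$. Thus \eqref{b} holds for large $n$.
\end{proof}

\begin{remark}\label{misprint}
The statement of \cite[Theorem 3.1]{BLT} has $b$ in place of the two factors
$b^2$ in \eqref{mn}. The numbers constructed in the proof there are those of
\eqref{mn}, and for $w\equiv1$ the same authors give the correct formula in
\cite{BLT2} and \cite{BLT3}.

The correction is necessary. Let $w\equiv1$ and $b\ne1$, so that the printed
endpoints are $m_n/b$. For large $n$ let $k_n$ be the least integer greater
than $m_n/b$ and put $b_{k_n}=1/(r_n^{k_n}v(r_n))$; let all other $b_m$ be zero.
This sequence satisfies both printed conditions. Since
$k_n\delta(n)\sim bn^2$, for fixed $\lambda>0$ and $r=\rho(\lambda n)$ we have
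\[
\log\big(b_{k_n}r^{k_n}v(r)\big)
=bn^2\big(2-\lambda^2-\lambda^{-2/b}+o(1)\big).
\]
The function $2-\lambda^2-\lambda^{-2/b}$ has a simple zero at $\lambda=1$, so
it is positive for some $\lambda$. By \eqref{parseval}, the sequence belongs
neither to the hull nor to the core.
\end{remark}

\section{Arbitrary weights.}

The freedom in the choice of $s_n$ in Lemma \ref{glue} shows that
\eqref{parseval} always characterizes the hull. The blocks below are a variant
of those in \cite[Lemma 5.1]{L}.

\begin{corollary}\label{all}
For every weight $v$ on the disc or the plane,
\[
S(H_v^\infty)=\Big\{(b_m):\ \sup_{0\le r<R}v(r)
\Big(\sum_{m=0}^\infty|b_m|^2r^{2m}\Big)^{1/2}<\infty\Big\}.
\]
\end{corollary}

\begin{proof}
The inclusion ``$\subset$'' is \eqref{parseval}. For $m>0$ let $G_m(r)$ be
$r^mv(r)$ divided by its maximum. This function vanishes at $0$, tends to $0$
at $R$, depends continuously on $m$ in the supremum norm, and tends to $0$
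locally uniformly as $m\to\infty$. Therefore
\[
\theta(m,m')=\max_r\,\min\{G_m(r),G_{m'}(r)\}
\]
is continuous, equals $1$ for $m=m'$, and tends to $0$ as $m'\to\infty$.
Starting with $m_1=1$, choose $m_{n+1}>m_n$ with $\theta(m_n,m_{n+1})=1/2$, and
let $s_n$ be a point where this maximum is attained. A finite limit of $(m_n)$
would contradict the continuity of $\theta$, so $m_n\to\infty$. Since
$g_n=G_{m_n}$ and $g_n(r_n)=1$, the hypotheses of Lemma \ref{glue} hold with
$K=2$. The inclusion ``$\supset$'' now follows as in Theorem \ref{general},
with $s_n$ in place of $r_n$.
\end{proof}

\begin{remark}
There is also a direct proof of \cite[Theorem 5.2]{BLT}. Suppose that
$S(H_v^\infty)=H_v^\infty$. For $f=\sum a_mz^m\in H_v^\infty$ the function
$h=\sum|a_m|z^m$ then belongs to $H_v^\infty$, and
$\|\sum_{m\in F}a_mz^m\|_v\le\|h\|_v$ for every finite set $F$. By the uniform
boundedness principle, the coordinate projections onto finite sets are
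uniformly bounded. Hence the monomials form an unconditional basis of their
closed linear span.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} T. Bang, A solution of the ``plank problem'', Proc. Amer. Math.
Soc. 2 (1951), 990--993.

\bibitem{BST} G. Bennett, D.A. Stegenga, R.M. Timoney, Coefficients of Bloch
and Lipschitz functions, Illinois J. Math. 25 (1981), 520--531.

\bibitem{BLT} J. Bonet, W. Lusky, J. Taskinen, Solid hulls and cores of
weighted $H^\infty$-spaces, arXiv:1711.00228. (Numbering and formulas refer to
the arXiv text.)

\bibitem{BLT2} J. Bonet, W. Lusky, J. Taskinen, On the boundedness of Toeplitz
operators with radial symbols over weighted sup-norm spaces of holomorphic
functions, arXiv:2004.09253.

\bibitem{BLT3} J. Bonet, W. Lusky, J. Taskinen, On solid cores and hulls of
weighted Bergman spaces $A^1_\mu$, arXiv:2203.01582.

\bibitem{BT1} J. Bonet, J. Taskinen, Solid hulls of weighted Banach spaces of
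entire functions, Rev. Mat. Iberoam. 34 (2018), 593--608.

\bibitem{BT2} J. Bonet, J. Taskinen, Solid hulls of weighted Banach spaces of
analytic functions on the unit disc with exponential weights,
arXiv:1702.00145.

\bibitem{K} S.V. Kislyakov, Fourier coefficients of boundary values of
functions that are analytic in the disc and bidisc, Trudy Mat. Inst. Steklov.
155 (1981), 77--94.

\bibitem{LKK} K. de Leeuw, J.-P. Kahane, Y. Katznelson, Sur les coefficients de
Fourier des fonctions continues, C. R. Acad. Sci. Paris S\'er. A 285 (1977),
1001--1003.

\bibitem{L} W. Lusky, On the isomorphism classes of weighted spaces of harmonic
and holomorphic functions, Studia Math. 175 (2006), 19--45.

\bibitem{LP} F. Lust-Piquard, On the coefficient problem: a version of the
Kahane--Katznelson--de Leeuw theorem for spaces of matrices, J. Funct. Anal.
149 (1997), 352--376.

\bibitem{N} F.L. Nazarov, The Bang solution of the coefficient problem,
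St. Petersburg Math. J. 9 (1998), 407--419.

\bibitem{O} O. Ortega-Moreno, The complex plank problem, revisited, Discrete
Comput. Geom. 71 (2024), 683--687.

\bibitem{Sch} G. Schindl, Solid hulls and cores of classes of weighted entire
functions defined in terms of associated weight functions, arXiv:2005.03167.

\end{thebibliography}

\end{document}
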